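\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\calclayout
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\msc}{\mathrm{mscal}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\title[Projective lines and macroscopic scalar curvature]{Projective lines, Urysohn width and macroscopic scalar curvature}
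\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Kumar and Sen: in every dimension $d \geq 4$, there are closed manifolds whose macroscopic scalar curvature and codimension two Urysohn width are both arbitrarily large. Our examples are cut out by one explicit equation in the product of a large flat torus and a small projective plane. The proof rests on (1) a submanifold that maps to the torus with degree one mod $2$, and (2) the fact that a projective line has order two in the fundamental group of the projective plane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\begin{definition}[Urysohn width]
For a metric space $X$, the \emph{Urysohn $k$-width} is
$$\UW_k(X) = \inf_{f : X \to K} \ \sup_{z \in K} \ \mathrm{diam}\, f^{-1}(z),$$
where $f$ ranges over continuous maps to simplicial complexes $K$ with $\dim K \leq k$.
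\end{definition}

Gromov conjectured that scalar curvature at least $1$ on a complete $d$-manifold forces a bound on $\UW_{d-2}$ depending only on $d$ \cite{Gro86,Gro88}. A proof for $d \geq 4$ has recently been announced in \cite{OAI26}. Scalar curvature compares infinitesimal balls with Euclidean ones by volume, and one may ask what happens when the comparison is made at a fixed radius instead \cite{Gut10}. Guth proved that a closed $d$-manifold whose unit balls have small enough volume satisfies $\UW_{d-1} \leq 1$ \cite{Gut17}. The product of a large sphere with a short circle shows that $\UW_{d-2}$ cannot be bounded in this way. Alpert, Balitskiy and Guth \cite{ABG24} therefore suggested measuring volume after short circles have been locally unwrapped. We use the formulation in \cite{KS26}. All balls are open.

\begin{definition}[Macroscopic scalar curvature]\label{def-msc}
Write $V^d(\sigma)$ for the volume of a unit ball in the simply connected $d$-dimensional space form of scalar curvature $\sigma$. Given a point $y$ of a closed Riemannian $d$-manifold, lift it to a point $\tilde y$ of the Riemannian universal cover of $B_2(y)$, and let $B_1(\tilde y)$ be the unit ball around $\tilde y$ in that cover. The number $\msc(y)$ is determined by $V^d(\msc(y)) = \vol(B_1(\tilde y))$.
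\end{definition}

The function $V^d$ is positive and strictly decreasing, so $\msc(y) \geq \sigma$ means precisely that $\vol(B_1(\tilde y)) \leq V^d(\sigma)$. Up to scaling, the following is \cite[Conjecture 9]{ABG24}.

\begin{conjecture}[Alpert--Balitskiy--Guth]\label{conj-abg}
For each $d$ there are $\sigma_d, C_d > 0$ such that $\msc \geq \sigma_d$ implies $\UW_{d-2} \leq C_d$ for all closed Riemannian $d$-manifolds.
\end{conjecture}

\subsection{Main result}\label{sec-result}
Kumar and Sen disproved this conjecture for $d \geq 4$ \cite{KS26}. We give a new proof of their main theorem, in the following form.

\begin{theorema}[Theorem \ref{thm-final}]\label{thm-main}
Fix $d \geq 4$ and $\sigma > 0$. For every integer $n \geq 1$ there is a closed connected Riemannian $d$-manifold $E_n$ with
$$\msc \geq \sigma \qquad \text{and} \qquad \UW_{d-2}(E_n) \geq n.$$
Moreover, each $E_n$ is a finite Riemannian cover of $E_1$. In particular, Conjecture \ref{conj-abg} fails for every $d \geq 4$.
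\end{theorema}

Throughout, $m = d-1 \geq 3$, and $T_n = \RR^m/(2n\ZZ)^m$ is the flat torus of injectivity radius $n$. The examples are
\begin{equation}\label{eq-E}
E_n = \bigl\{ (x,[v]) \in T_n \times \RP^2 \ : \ v_1 \sin \pi x_1 + v_2 \sin \pi x_2 + v_3 \sin \pi x_3 = 0 \bigr\}.
\end{equation}
The metric $g_\varepsilon$ on $E_n$ is the restriction of $g_{T_n} + \varepsilon^2 g_{\RP^2}$, where $g_{\RP^2}$ has curvature $1$ and $\varepsilon > 0$ is small. The projection $p : E_n \to T_n$ is $1$-Lipschitz. Its fiber is the whole projective plane where the three sines vanish, and a projective line everywhere else. The proof consists of two observations.
\begin{enumerate}
\item The slice $\{v_3 = 0\}$ meets a generic fiber once, as two distinct projective lines do. So it maps to $T_n$ with degree one mod $2$, and this makes the width large.
\item Every unit ball in $T_n$ contains a point whose fiber is $\RP^2$. So the short circles have order two locally, and unwrapping them at most doubles the volume, which is $O(\varepsilon)$.
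\end{enumerate}

\subsection{Comparison with previous work}
The only earlier proof known to us is that of \cite{KS26}, and we owe the overall plan to it: collapse circles over a large base, and insert topology near every point to keep them from unwrapping. Kumar and Sen use circle bundles that restrict to the Hopf fibration over small $2$-spheres covering the base. Their fibers are null-homotopic, so no cycle in the total space maps to the base with nonzero degree mod $2$. To detect the width they introduce a generalized Hopf invariant, which they compute with Steenrod squares and the Thom isomorphism when the base is $\mathrm{Pin}^-$. They then construct bases carrying all the required structure.

Our simplification is to give the fiber order two instead of killing it. This is just as good for the volume estimate, and it leaves the width visible to the ordinary degree mod $2$. As a result, the proof needs no cohomology operations, characteristic classes, $\mathrm{Pin}^-$ structures, surgery or curvature comparison, and the base is a flat torus. The general theorems on circle bundles in \cite{KS26} are neither used nor reproved here.

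Several ingredients have precedents. Lemma \ref{lem-fcl} is a special case of the fiber contraction argument of Gromov \cite[Proposition $\mathrm{F}_1$]{Gro88} and Guth \cite[Lemma 5.2]{Gut05}. Balitskiy and Berdnikov \cite{BB21} applied that argument to periodic zero sets in the product of a torus and a Euclidean space, and it is used with mod $2$ coefficients in \cite[Examples 11 and 13]{ABG24}. The latter example, which is credited there to Berdnikov and goes back to Pontryagin, is a large surface with many cross-caps. Our slice $\{v_3 = 0\}$ is the product of such a surface with a torus. Turning a circle factor into a torsion class also occurs, for a different purpose, in Schick's work on positive scalar curvature \cite{Sch98}.

\subsection{Organization}
Sections \ref{sec-width} and \ref{sec-msc} contain criteria for large width and for large macroscopic scalar curvature. Section \ref{sec-construction} checks their hypotheses for the hypersurfaces \eqref{eq-E}, and Section \ref{sec-main} concludes the proof.

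\section{Fiber contraction and degree mod two}\label{sec-width}

Fiber contraction is especially simple when the target is flat, so we include the proof.

\begin{lemma}[Fiber contraction]\label{lem-fcl}
Let $X$ be a compact metric space with $\UW_{m-1}(X) < n$. Then every $1$-Lipschitz map $p : X \to T_n$ is homotopic to a map that is not surjective.
\end{lemma}

\begin{proof}
Choose $f : X \to K$ with $\dim K \leq m-1$ and all fibers of diameter less than $n$. For a vertex $a$ of $K$, let $\lambda_a(y)$ be the barycentric coordinate of $f(y)$ at $a$, and put $W_a = \{\lambda_a > 0\} \subset X$. By compactness of $X$, we may take $K$ finite and subdivide it so finely that any two points of the same $W_a$ are at distance less than $n$. Each point of $X$ lies in at most $m$ of the sets $W_a$.

For each nonempty $W_a$ pick $c_a \in p(W_a)$. If $y \in W_a$, then $\dist(p(y), c_a) < n$. Hence there is a unique vector $w_a(y) \in \RR^m$ of length less than $n$ with $p(y) + w_a(y) = c_a$, and it depends continuously on $y \in W_a$. Define a homotopy starting at $p$ by
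$$p_t(y) = p(y) + t \sum_{a \,:\, y \in W_a} \lambda_a(y)\, w_a(y), \qquad 0 \leq t \leq 1.$$
If $\xi \in \RR^m$ lifts $p(y)$, then $\sum_a \lambda_a(y) (\xi + w_a(y))$ lifts $p_1(y)$. This is a convex combination of at most $m$ lifts of the points $c_a$. Thus $p_1(X)$ is covered by the images of countably many affine simplices of dimension at most $m-1$, and so it has measure zero.
\end{proof}

\begin{corollary}\label{cor-width}
Let $X$ be a compact metric space and let $p : X \to T_n$ be $1$-Lipschitz. Suppose $X$ contains a closed $m$-manifold $\Sigma$ such that $p|_\Sigma$ has degree one mod $2$. Then $\UW_{m-1}(X) \geq n$.
\end{corollary}

\begin{proof}
Every map homotopic to $p$ has degree one mod $2$ on $\Sigma$, and is therefore surjective. Now apply Lemma \ref{lem-fcl}.
\end{proof}

\section{Double covers and macroscopic scalar curvature}\label{sec-msc}

To estimate $\msc(y)$, it is enough to understand the fundamental group of one convenient set between $B_1(y)$ and $B_2(y)$.

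\begin{lemma}\label{lem-cover}
In the setting of Definition \ref{def-msc}, let $U$ be a connected open set with $B_1(y) \subset U \subset B_2(y)$ and $|\pi_1(U)| \leq 2$. Then $\vol(B_1(\tilde y)) \leq 2\, \vol(U)$.
\end{lemma}

\begin{proof}
The ball $B_1(\tilde y)$ is connected and projects into $B_1(y) \subset U$. So it lies in a single component of the preimage of $U$ in the universal cover of $B_2(y)$. That component is a connected Riemannian cover of $U$, and hence has at most two sheets.
\end{proof}

\section{A family of projective lines over the torus}\label{sec-construction}

We now turn to the space $E_n$, the metric $g_\varepsilon$ and the projection $p$ of Section \ref{sec-result}. Put
$$F(x) = (\sin \pi x_1, \sin \pi x_2, \sin \pi x_3),$$
so that $E_n$ is given by $\langle F(x), v \rangle = 0$.

\subsection{Smoothness and degree}

\begin{prop}\label{prop-degree}
The sets $E_n$ and $\Sigma = E_n \cap \{v_3 = 0\}$ are smooth closed submanifolds of $T_n \times \RP^2$, of dimensions $m+1 = d$ and $m$. The map $p|_\Sigma$ has degree one mod $2$.
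\end{prop}

\begin{proof}
For $k \in \{2,3\}$, let $s(x) = (\sin \pi x_1, \dots, \sin \pi x_k)$, and consider $h(x,v) = \langle s(x), v \rangle$ on $T_n \times S^{k-1}$. Suppose $h(x,v) = 0$. If $s(x) \neq 0$, then $s(x)$ is tangent to $S^{k-1}$ at $v$, and the derivative of $h$ along it is $|s(x)|^2 \neq 0$. If $s(x) = 0$, then $\partial h/\partial x_i = \pm \pi v_i$ for $i \leq k$, and one of these is nonzero. So $0$ is a regular value of $h$. The quotient of $h^{-1}(0)$ by the free involution $v \mapsto -v$ is $E_n$ for $k = 3$, and $\Sigma$ for $k = 2$.

Over the open set $\{\sin \pi x_1 \neq 0\}$, the map $p|_\Sigma$ is a diffeomorphism, with inverse
$$x \mapsto (x, [\sin \pi x_2 : -\sin \pi x_1 : 0]).$$
Hence it has a regular value with exactly one preimage.
\end{proof}

\subsection{Distance and volume}

\begin{prop}\label{prop-dist}
Any two points $y, y' \in E_n$ are joined in $E_n$ by a path of $g_\varepsilon$-length at most $\sqrt{3}\, \dist(p(y), p(y')) + 2\pi\varepsilon$.
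\end{prop}

\begin{proof}
Write $p(y') = p(y) + u$ with $u \in \RR^m$ as short as possible. Travel from $p(y)$ to $p(y')$ along three consecutive segments, with displacements
$$(u_1, 0, \dots, 0), \qquad (0, u_2, 0, \dots, 0), \qquad (0, 0, u_3, \dots, u_m).$$
Their total length is at most $\sqrt{3}\,|u|$ by Cauchy--Schwarz. Along the $i$-th segment $I_i$, only the $i$-th component of $F$ can change. Choose a nonzero $v \in \RR^3$ that has $v_i = 0$ and is orthogonal to $F$ at the start of $I_i$. Then $\langle F, v \rangle = 0$ on all of $I_i$, so $I_i \times \{[v]\}$ is a path in $E_n$ of the same length as $I_i$.

It remains to connect $y$, these three paths, and $y'$ by four paths inside fibers of $p$. Each fiber is a projective line or plane of intrinsic diameter $\pi\varepsilon/2$, so this adds at most $2\pi\varepsilon$ to the length.
\end{proof}

Since $F$ is $2$-periodic in each variable, the covering $T_n \to T_1$ induces a Riemannian covering $(E_n, g_\varepsilon) \to (E_1, g_\varepsilon)$. Let $A_d = \vol(E_1, g_1)$, a constant depending only on $d$.

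\begin{prop}\label{prop-vol}
If $D \subset T_n$ is a unit ball and $\varepsilon \leq 1$, then $\vol(p^{-1}(D), g_\varepsilon) \leq A_d\, \varepsilon$.
\end{prop}

\begin{proof}
As $g_\varepsilon \leq g_1$, all eigenvalues of $g_\varepsilon$ relative to $g_1$ are at most $1$. As $\dim E_n > \dim T_n$, the differential $dp$ has a nonzero kernel at every point, and $g_\varepsilon = \varepsilon^2 g_1$ on this kernel. So the least eigenvalue is at most $\varepsilon^2$, and the volume densities satisfy $d\vol_{g_\varepsilon} \leq \varepsilon\, d\vol_{g_1}$. Finally, $D$ injects into $T_1$, so $p^{-1}(D)$ injects into $E_1$ and has $g_1$-volume at most $A_d$.
\end{proof}

\subsection{The local fundamental group}
We use general position in its standard form. Let $N$ be a connected manifold and $S \subset N$ a smooth submanifold that is closed as a subset. If $S$ has codimension at least $2$, then $N \setminus S$ is connected and $\pi_1(N \setminus S) \to \pi_1(N)$ is surjective. If $S$ has codimension at least $3$, this map is an isomorphism.

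\begin{prop}\label{prop-pi1}
If $D \subset T_n$ is a unit ball, then $U = p^{-1}(D)$ is connected and $|\pi_1(U)| \leq 2$.
\end{prop}

\begin{proof}
Let $Z = \{x \in D : x_1, x_2, x_3 \in \ZZ\}$ be the zero set of $F$ in $D$. It is nonempty, because rounding three coordinates of the center of $D$ moves it by at most $\sqrt{3}/2 < 1$. It has codimension $3$ in the Euclidean ball $D$, so $D \setminus Z$ is simply connected.

The set $U' = p^{-1}(D \setminus Z)$ is a circle bundle over $D \setminus Z$, namely the projectivization of the plane bundle $F^\perp$. Hence $U'$ is connected and $\pi_1(U')$ is generated by any one fiber. The complement $U \setminus U' = Z \times \RP^2$ has dimension $m-1$, that is, codimension $2$ in $U$. So $U'$ is dense in $U$, which makes $U$ connected, and $\pi_1(U)$ is also generated by any one circle fiber.

Pick $z \in Z$ and let $L = \{v_1 = 0\} \subset \RP^2$. For small $t > 0$, the fiber over $z_t = z + (t, 0, \dots, 0)$ is the circle $\{z_t\} \times L$. Letting $t$ decrease to $0$ slides this circle, within $U$, into $\{z\} \times \RP^2$. Since $\pi_1(\RP^2) = \ZZ_2$, the square of the generator of $\pi_1(U)$ is trivial.
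\end{proof}

\section{Main Theorem}\label{sec-main}

We have seen that the manifolds $E_n$ are closed, connected, $d$-dimensional, and cover $E_1$. So the following statement completes the proof of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-final}
Let $d \geq 4$, $\sigma > 0$ and $0 < \varepsilon \leq \min\{1/25,\ V^d(\sigma)/(2A_d)\}$. Then for every $n \geq 1$, the manifold $(E_n, g_\varepsilon)$ satisfies $\UW_{d-2}(E_n) \geq n$ and $\msc \geq \sigma$.
\end{theorem}

\begin{proof}
Since $m - 1 = d - 2$, the width bound follows from Corollary \ref{cor-width} and Proposition \ref{prop-degree}.

Given $y \in E_n$, let $D \subset T_n$ be the unit ball around $p(y)$, and let $U = p^{-1}(D)$. We have $B_1(y) \subset U$ because $p$ is $1$-Lipschitz. We have $U \subset B_2(y)$ by Proposition \ref{prop-dist}, because $\sqrt{3} + 2\pi/25 < 2$. By Proposition \ref{prop-pi1}, Lemma \ref{lem-cover} applies to $U$. Together with Proposition \ref{prop-vol}, it gives
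$$\vol(B_1(\tilde y)) \leq 2\, \vol(U) \leq 2A_d\, \varepsilon \leq V^d(\sigma).$$
Hence $\msc(y) \geq \sigma$.
\end{proof}

\begin{remark}
Equation \eqref{eq-E} needs three coordinates on the base, so, like \cite{KS26}, we do not address Conjecture \ref{conj-abg} for $d = 3$. Also, a circle fiber projects to a line in $\RP^2$ and is therefore not null-homologous in $E_n$. Our examples thus have no bearing on the separate conjecture \cite[Conjecture 3]{ABG24}, studied further in \cite{Isl26}, which assumes that loops in unit balls bound nearby.
\end{remark}

\end{document}
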